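\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\lca}{\textsf{CentLOCAL}}
\newcommand{\partree}{\textsf{ParallelDecTree}}
\newcommand{\nice}{\textsf{NICE}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\name}{name}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\reply}{reply}

\title{\bfseries Non-Local Probes Start to Help at $\log n/\log\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
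\maketitle

\begin{abstract}
\noindent
A centralised local algorithm may probe any node of its input graph, whereas a distributed algorithm sees only a neighbourhood. G\"o\"os, Hirvonen, Levi, Medina and Suomela showed that, for a broad class of problems on bounded-degree graphs, a deterministic stateless algorithm with $t(n)=o(\sqrt{\log n})$ probes can be simulated deterministically in $t(n^{\log n})$ communication rounds. We determine how far such a simulation can go. For $t(n)\le\log^{1-\eps}n$ we need only $O(t(n^{O(1)}))$ rounds, which is optimal. For every $t(n)=o(\log n/\log\log n)$, polylogarithmically many rounds suffice. On the other hand, some problem in the class is solvable with $O(\log n/\log\log n)$ probes and requires $\Omega(n)$ rounds. Our simulation also shows that a locally checkable problem with randomised probe complexity $o(\log n/(\log\log n)^3)$ is solvable deterministically in $O(\log^*n)$ rounds. This gap was previously known only below $\sqrt{\log n}$.
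\end{abstract}

\section{Introduction}

There are two standard ways of saying that each output of a graph algorithm depends on a small part of the input.
\begin{enumerate}
\item \emph{Probe-query models} \cite{RTVX}: To find the output of a node, the algorithm asks for the adjacency lists of a few nodes of its choice. We count these \emph{probes}.
\item \emph{Message-passing models} \cite{Linial}: Each node finds its own output by communicating along the edges of the graph. We count the communication \emph{rounds}.
\end{enumerate}
On bounded-degree graphs, probes can simulate a few rounds by collecting a neighbourhood \cite{PR}. This paper concerns the opposite direction. The obstacle there is a \emph{remote} probe, that is, a probe to a node that the algorithm has not reached by following edges.

\subsection{Example: Two Ways to Aim a Probe}

Suppose that an algorithm explores $t$ nodes around the query and then computes an identifier to probe next. It has two sources of information.
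\begin{enumerate}
\item \emph{The identifiers it has seen.} It might probe their sum, for instance. A simulation can try to defeat this by giving the nodes new identifiers for which the sum is never in use.
\item \emph{The shape of the explored subgraph.} New identifiers have no effect on this. A bounded-degree graph on $t$ nodes can encode $\Theta(t\log t)$ bits, so for $t=\Theta(\log n/\log\log n)$ the shape can spell out any identifier.
\end{enumerate}
We show that the second mechanism does help, and that it marks the point at which efficient simulation becomes impossible.

\subsection{Known: Simulation below $\sqrt{\log n}$}

G\"o\"os, Hirvonen, Levi, Medina and Suomela \cite{GHLMS} introduced the class of \nice\ problems, which contains all locally checkable labelling problems (LCLs) \cite{NS}. Their main theorem turns a deterministic algorithm with $t(n)=o(\sqrt{\log n})$ probes for a \nice\ problem into a deterministic distributed algorithm with $t(n^{\log n})$ rounds.

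Their proof hides the network in a virtual graph on $N$ nodes, using one fixed relabelling for all networks. The union bound for this requires $N\ge n^{\Theta(t(N))}$. Even with the best such $N$, it turns $\log^\alpha n$ probes into $O(\log^{\alpha/(1-\alpha)}n)$ rounds.

\subsection{Our Contribution: The Threshold for Remote Probes}

We let the nodes compute the relabelling after looking at their neighbourhoods. A virtual graph of polynomial size then suffices. The main work is to find the relabelling deterministically, in time comparable to the number of probes. Table~\ref{tab} summarises the outcome.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Probes & Rounds by \cite[Theorem 1]{GHLMS} & Rounds in this work\\
\midrule
$\log^\alpha n$, \ $0<\alpha<1/2$ & $O(\log^{2\alpha}n)$ & $O(\log^\alpha n)$, tight\\
$\log^\alpha n$, \ $1/2\le\alpha<1$ & not covered & $O(\log^\alpha n)$, tight\\
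$o(\log n/(\log\log n)^3)$ & not covered & $o(\log n/(\log\log n)^2)$\\
$o(\log n/\log\log n)$ & not covered & $\log^{3+o(1)}n$\\
$O(\log n/\log\log n)$ & not covered & $\Omega(n)$ for some problem\\
\bottomrule
\end{tabular}
\caption{Deterministic simulation of probe algorithms for \nice\ problems.}\label{tab}
\end{table}

\subsection{Corollary: Probe-Query Lower Bounds}

A simulation carries distributed lower bounds over to probe algorithms. For $0<\alpha<1$, a \nice\ problem that requires $\Omega(\log^\alpha n)$ rounds now cannot be solved deterministically with $o(\log^\alpha n)$ probes. The theorem of \cite{GHLMS} loses half of this exponent. For LCLs the transfer is stronger: if a problem cannot be solved in $O(\log^*n)$ rounds, then even a randomised algorithm cannot solve it with $o(\log n/(\log\log n)^3)$ probes.

\subsection{Related Work}

The closest work is \cite{GHLMS}. From it we take the virtual graph, the padding with isolated nodes, and the distinction between discovered and undiscovered nodes. That paper also removes remote probes at polynomial blow-up when the simulating algorithm may use shared randomness. Our simulation uses no randomness.

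Rosenbaum and Suomela \cite{RS} introduced the volume model, in which remote probes are forbidden. Brandt, Grunau and Rozho\v{n} \cite{BGR} observed that the proof in \cite{GHLMS} gives a simulation in that model, with the same parameters. They also proved that an LCL with randomised probe complexity $o(\sqrt{\log n})$ has deterministic complexity $O(\log^*n)$, and conjectured the same for $o(\log n)$. Peng's recent account \cite{Peng} of randomised volume complexities lists the interval between $\sqrt{\log n}$ and $\log n$ as open.

Several of our tools have well-known ancestors. Precomputing lists from which nodes later delete conflicting entries goes back to Linial \cite{Linial}. Fraigniaud, Heinrich and Kosowski \cite{FHK} and Maus and Tonoyan \cite{MT} treat the choice of a sublist as a new, easier constraint problem, as we do; their constraints involve two nodes. We bound disjoint families of bad events as Erd\H{o}s and Tetali do \cite{ET}, and our thresholds on conditional probabilities are in the spirit of Kim and Vu \cite{KV}. The map $\Gamma$ of Section~\ref{sec:sim} is a set mapping in the sense of Erd\H{o}s and Hajnal \cite{EH}. Closest to the threshold we use the derandomisation method of Ghaffari, Harris and Kuhn \cite{GHK}.

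\subsection{Overview}

Section~\ref{sec:prel} fixes the models and Section~\ref{sec:cont} states the results. Section~\ref{sec:sim} reduces the simulation to a relabelling problem, which Section~\ref{sec:relabel} solves. Section~\ref{sec:lcl} treats randomised algorithms for LCLs. Section~\ref{sec:lb} contains the lower bounds.

\section{Preliminaries}\label{sec:prel}

All graphs have maximum degree at most a constant $\Delta\ge2$. Nodes may carry input labels from a fixed finite set $\Sigma$, one element of which we call the default label. Constants may depend on $\Delta$ and $\Sigma$. Logarithms are to base~$2$, $[n]=\{1,\dots,n\}$, and $n$ is assumed to be sufficiently large. We abbreviate
\[
\lambda=\log\log n .
\]
A set of nodes is \emph{connected} if it is nonempty and induces a connected subgraph.

\subsection{\local: Message-Passing Algorithms}

The network is a connected graph $G=(V,E)$ with $V\subseteq[n]$, so nodes are identified with their identifiers. All nodes know $n$. Identifiers from $[n^a]$ are covered by replacing $n$ with $n^a$. In each round a node exchanges messages with its neighbours; neither message size nor local computation is restricted. After $T$ rounds a node can know its radius-$T$ neighbourhood, and its output is determined by the subgraph induced by the nodes within distance $T+1$. All our \local\ algorithms are deterministic.

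\subsection{\partree: Parallel Decision Trees}

The input is a graph on $[n]$, not necessarily connected. A \emph{probe} names a node and returns its input label and its set of neighbours. An algorithm with \emph{probe complexity} $t(n)\ge1$ consists of decision trees $\T_1,\dots,\T_n$, each making at most $t(n)$ probes. On every input, labelling each node $v$ with the output of $\T_v$ must give a feasible solution.

\subsection{\lca: Centralised Local Algorithms}

Deterministic \lca\ algorithms that are stateless, or merely query-order-oblivious, are equivalent to parallel decision trees \cite{GHLMS}. A \emph{randomised} stateless algorithm uses a shared random seed to select the trees $\T_1,\dots,\T_n$. On every input, the resulting labelling must be feasible with probability at least $1-1/n$.

\subsection{\nice\ Graph Problems}

Following \cite{GHLMS}, a node-labelling problem is \nice\ if
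\begin{enumerate}[noitemsep]
\item its inputs are the graphs of maximum degree at most $\Delta$;
\item feasibility does not depend on the identifiers;
\item a feasible solution, restricted to a connected component, is feasible for that component.
\end{enumerate}
An LCL has finitely many output labels and a constant radius $r$. A labelling is feasible exactly when, at every node, the labelled subgraph induced by the radius-$r$ ball belongs to a fixed list.

\section{Our Contributions}\label{sec:cont}

\paragraph{A simulation with polynomial blow-up.}
Our main result widens the range of the simulation and replaces $n^{\log n}$ by a fixed polynomial.

\begin{restatable}[\partree\ to \local]{theorem}{mainthm}\label{thm:main}
There is a constant $c>0$ with the following property. Suppose that a \nice\ problem is solved by parallel decision trees with probe complexity $t(n)$, and put $\tau=t(n^{16})$. Then it can be solved in the deterministic \local\ model in
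\begin{enumerate}[label=(\alph*),noitemsep]
\item $O(\tau)$ rounds, if $\tau\le\log^{1-\eps}n$ for a constant $\eps>0$;
\item $O(\tau\log(2\tau))$ rounds, if $\tau\le c\log n/(\log\log n)^3$;
\item $\tau\log^2n\cdot(\log\log n)^{O(1)}$ rounds, if $\tau\le c\log n/\log\log n$.
\end{enumerate}
\end{restatable}

Part (a) is optimal for every $t(n)=\Theta(\log^\alpha n)$ with $0<\alpha<1$; see Remark~\ref{rem:tight}.

\paragraph{An exponential separation at the threshold.}
The range of Theorem~\ref{thm:main} is optimal up to the constant $c$.

\begin{restatable}[Remote probes help]{theorem}{lbthm}\label{thm:lb}
There is a \nice\ problem on graphs of maximum degree $3$, without input labels, that parallel decision trees solve with $O(\log n/\log\log n)$ probes, but for which every deterministic \local\ algorithm needs $\Omega(n)$ rounds.
\end{restatable}

\paragraph{A wider gap for locally checkable problems.}
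For LCLs the simulation also removes shared randomness.

\begin{restatable}[\lca\ to \local\ for LCLs]{theorem}{lclthm}\label{thm:lcl}
If an LCL has a randomised stateless \lca\ algorithm with probe complexity $o(\log n/(\log\log n)^3)$, then it can be solved in $O(\log^*n)$ rounds in the deterministic \local\ model.
\end{restatable}

\paragraph{What we do not prove.}
We do not know whether $O(\tau)$ rounds suffice in the whole range $\tau=o(\log n/\log\log n)$; parts (b) and (c) have an overhead. The problem in Theorem~\ref{thm:lb} is not an LCL, and its probe algorithm outputs $O(\log n)$ bits per node.

\section{Simulating Probes in the \local\ Model}\label{sec:sim}

This section derives the main theorem from a statement about relabellings.
\mainthm*

\subsection{Overview}

We run the decision trees on a relabelled copy of $G$, padded with isolated nodes. The new identifiers come from a small subset $S$ of the virtual identifiers. If all remote probes miss $S$, they can all be answered with ``isolated''. We choose $S$ so that few subsets of $S$ can cause a remote probe into $S$. It remains to keep these subsets off the connected sets of $G$.

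\begin{definition}
Let $\B$ be a family of nonempty subsets of $S$, each of size at most $k$. It is \emph{sparse} if, for each $j\le k$, it contains at most an $n^{-2}$ fraction of the $j$-subsets of $S$. A labelling $x\colon V\to S$ \emph{avoids} $\B$ if it is injective and $x(A)\notin\B$ for every connected $A\subseteq V$.
\end{definition}

\begin{restatable}[Relabelling]{theorem}{relthm}\label{thm:rel}
There is a constant $C$ with the following property. Let $|S|=n^{13}$, and let $\B$ be a sparse family of subsets of $S$ of size at most $k$, known to all nodes. A labelling that avoids $\B$ can be computed deterministically in
\begin{enumerate}[label=(\roman*),noitemsep]
\item $O(k+k\log k/\log\gamma)$ rounds, if $\gamma=\lfloor\log n/(Ck\lambda^3)\rfloor$ is at least $2$;
\item $k\log^2n\cdot\lambda^{O(1)}$ rounds, if $k\le\log n/\lambda$.
\end{enumerate}
\end{restatable}

We prove this in Section~\ref{sec:relabel}.

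\subsection{Setup}

Put $N=n^{16}$ and $k=1+\Delta\tau$. Let $\T_1,\dots,\T_N$ be the decision trees for inputs on $N$ nodes. An input is \emph{supported on} $Z\subseteq[N]$ if every node outside $Z$ is isolated and has the default label. For $|Z|\le k$ there are at most
\[
M=(|\Sigma|k^\Delta)^k
\]
such inputs, since each node of $Z$ can list its neighbours and pad the list with itself. In all three parts of the theorem $\tau\le c\log n/\lambda$, so for small enough $c$ we have
\begin{equation}\label{eq:shapes}
2k^3M\le n .
\end{equation}

Let $\Gamma(Z)$ be the set of identifiers probed by some tree $\T_z$, $z\in Z$, on some input supported on $Z$. Then $|\Gamma(Z)|\le k^2M$. Given $S\subseteq[N]$, call a set $Z\subseteq S$ with $1\le|Z|\le k$ \emph{leaky} if $\Gamma(Z)$ meets $S\setminus Z$.

\begin{lemma}\label{lem:S}
Let $S$ be a uniformly random subset of $[N]$ of size $n^{13}$, and let $p_j$ be the fraction of its $j$-subsets that are leaky. Then $\mathbb{E}[p_1+\dots+p_k]\le n^{-2}/2$.
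\end{lemma}
\begin{proof}
Choose $S$ and then a uniformly random $j$-subset $Z$ of $S$. Given $Z$, each identifier outside $Z$ lies in $S$ with probability at most $|S|/N=n^{-3}$. Hence $\mathbb{E}[p_j]\le k^2Mn^{-3}$. Sum over $j$ and apply \eqref{eq:shapes}.
\end{proof}

Fix a set $S$ whose leaky subsets form a sparse family $\B$. Neither $S$ nor $\B$ depends on $G$.

\subsection{Simulation}\label{sec:run}

The nodes first use Theorem~\ref{thm:rel} to compute a labelling $x$ that avoids $\B$. For $A\subseteq V$, let $G[A]^x$ be the input supported on $x(A)$ that is obtained by relabelling the induced subgraph $G[A]$ by $x$. Write $G^x=G[V]^x$.

Each node $v$ then runs $\T_{x(v)}$. It keeps a set $Q_v$ of discovered nodes, initially $\{v\}$, and answers the probes as follows.
\begin{itemize}
\item \textbf{Local probe:} the probe is $x(u)$ for some $u\in Q_v$. Return the input label of $u$ and the new identifiers of its neighbours. Add these neighbours to $Q_v$.
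\item \textbf{Remote probe:} any other probe. Return the default label and no neighbours.
\end{itemize}
Node $v$ adopts the output of the tree. At all times $Q_v$ is connected, has at most $k$ nodes, and lies within distance $\tau$ of $v$. This step therefore takes $O(\tau)$ rounds.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
No remote probe belongs to $S$. Consequently, if $A$ contains the final set $Q_v$, the simulated run is the run of $\T_{x(v)}$ on $G[A]^x$.
\end{lemma}
\begin{proof}
Suppose that $w\in S$ is the first remote probe of $v$ that lies in $S$, and let $Q$ be the discovered set at that moment. All earlier answers are correct for $G[Q]^x$: a locally probed node has all its neighbours in $Q$, and the earlier remote probes lie outside $S$. Thus $w\in\Gamma(x(Q))$. Since $w\notin x(Q)$, the set $x(Q)$ is leaky, which contradicts the choice of $x$. The same comparison of answers now proves the second claim.
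\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:correct} with $A=V$, the nodes output the restriction of a feasible solution for $G^x$ to its component $x(V)$. As the problem is \nice, this is feasible for $G$.

The running time is dominated by the computation of $x$. In case (a) we have $\gamma\ge\log^{\eps/2}n$ and $k\le\log n$, so Theorem~\ref{thm:rel}(i) gives $O(k/\eps)$ rounds. In case (b), a small enough $c$ ensures $\gamma\ge2$, and we get $O(k\log k)$ rounds. In case (c), a small enough $c$ ensures $k\le\log n/\lambda$, and Theorem~\ref{thm:rel}(ii) applies.
\end{proof}

\section{Choosing the New Identifiers}\label{sec:relabel}

\relthm*

\subsection{Overview}

Part (i) is proved in three steps. First, extremely unlikely events along short walks can be avoided directly, using a precomputed table (Section~\ref{sec:rare}). Next we consider constraints of a special product form, called boxes. Choosing suitable sublists of the alphabet halves the length of the walks on which the boxes live. A random choice fails so rarely that the first step can make this choice for us (Section~\ref{sec:box}). Finally, we pick the new identifiers in stages from another table, so that each stage only has to deal with boxes (Sections~\ref{sec:table} and~\ref{sec:stages}). Part (ii) is independent of these steps (Section~\ref{sec:nd}).

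\subsection{Notations and Definitions}

An \emph{$h$-walk} is a sequence of $h$ nodes in which consecutive nodes are equal or adjacent. When we count the nodes of a walk that have some property, we count distinct nodes. Put
\[
d=2\Delta+2,\qquad \kappa=\lceil\log^2n\rceil .
\]
A node lies on at most $h(\Delta+1)^{h-1}\le d^h$ of the $h$-walks. If $h\ge2k$, every connected set of at most $k$ nodes is the node set of an $h$-walk: traverse a spanning tree and then stand still.

Throughout this section $h\le4\log n/\lambda$. In particular,
\begin{equation}\label{eq:h}
d^h\le\sqrt n\qquad\text{and}\qquad h\le(\log n)/10 .
\end{equation}
Ties in greedy choices are broken lexicographically, so nodes with the same data make the same choice.

\subsection{Avoiding Rare Events}\label{sec:rare}

Let $\Omega$ be a finite set. A \emph{rare event} of arity $j$ is a subset of $\Omega^j$ that contains at most a $2^{-\kappa}$ fraction of $\Omega^j$. We list the nodes of a set in increasing order.

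\begin{lemma}\label{lem:rare}
Let $\mathcal{E}$ be a catalogue, known in advance, of at most $2^n$ rare events of arity at most $h$. Suppose that each $h$-walk $W$ is given an event $E_W\in\mathcal{E}$, known to its nodes, whose arity is the number of nodes of $W$. In $O(h)$ rounds the nodes can choose $\omega_v\in\Omega$ so that $(\omega_v)_{v\in W}\notin E_W$ for every $W$.
\end{lemma}
\begin{proof}
Give each identifier in $[n]$ a row of $n^2$ independent uniform entries from $\Omega$. Fix an event $E\in\mathcal{E}$ and a set $A\subseteq[n]$ whose size is the arity of $E$. An index vector in $[n^2]^A$ is \emph{bad} if the entries it selects form a tuple in $E$. Two vectors are \emph{disjoint} if they differ in every coordinate. Pairwise disjoint vectors are bad independently. By \eqref{eq:h}, the probability that there are $2n$ pairwise disjoint bad vectors is at most
\[
\bigl(n^{2h}2^{-\kappa}\bigr)^{2n}\le2^{-2n}.
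\]
There are at most $n^h2^n<2^{2n}$ pairs $(A,E)$. Hence we can fix, in advance, a table in which no pair has such a family.

For each $h$-walk $W$, its nodes greedily compute a maximal family of pairwise disjoint bad vectors for $E_W$. Each of them deletes the indices that this family uses in its row. In total a node deletes fewer than $2nd^h\le n^2$ indices, so it can select the entry at a remaining index. If the selected vector on $W$ were bad, it would extend the maximal family of $W$.
\end{proof}

\subsection{Avoiding Boxes}\label{sec:box}

\begin{definition}
A \emph{box} on a walk consists of a set $U_v\subseteq\{0,1\}^b$ with $|U_v|\le\kappa$ for each node $v$ of the walk. An assignment $y\colon V\to\{0,1\}^b$ \emph{matches} the box at $v$ if $y_v\in U_v$. An \emph{$(h,\rho,b)$-instance} gives each $h$-walk one box, known to its nodes. A \emph{solution} is an assignment that matches every box at fewer than $\rho h$ nodes.
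\end{definition}

\begin{lemma}[Halving]\label{lem:half}
Let $h$ be even, $0<\rho\le1$ and $0<\eta<1$. Let $g<b\le\log n$ be integers with
\[
g\ge\log(h\kappa)+\frac{\log(2d)}{\eta\rho}.
\]
In $O(h)$ rounds, an $(h,\rho,b)$-instance can be reduced to an $(h/2,(1-\eta)\rho,b-g)$-instance. A solution of the latter yields a solution of the former without communication.
\end{lemma}
\begin{proof}
Put $h'=h/2$. An $h'$-walk $W$ \emph{inherits} the restriction to $W$ of the box of each $h$-walk that begins or ends with $W$. It inherits at most $2(\Delta+1)^{h'}\le d^{h'}$ boxes. An $h$-walk is the concatenation of two $h'$-walks, so it suffices to match every inherited box at fewer than $\rho h'$ nodes.

\emph{Choosing sublists.} Each node $v$ will choose a function $f_v\colon\{0,1\}^{b-g}\to\{0,1\}^g$ and \emph{keep} only the strings $(a,f_v(a))$. Put $u=\lceil\eta\rho h'\rceil$. A \emph{piece} of $W$ is a set of $u$ pairs $(v,z)$, with distinct nodes $v$ of $W$, such that a single inherited box has $z\in U_v$ for all these pairs. There are at most $d^{h'}(h\kappa)^u$ pieces. A piece is kept if each of its strings is kept by the corresponding node.

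Let $E_W$ be the event that $W$ has $\kappa$ pairwise disjoint kept pieces. If the functions are independent and uniform, any $m$ distinct pairs are all kept with probability at most $2^{-gm}$. Since $u\ge\eta\rho h'$,
\[
\Pr[E_W]\le\Bigl(d^{h'}\bigl(h\kappa2^{-g}\bigr)^u\Bigr)^\kappa
\le\bigl(d^{h'}(2d)^{-h'}\bigr)^\kappa\le2^{-\kappa}.
\]
This holds for every possible list of at most $d^{h'}$ inherited boxes. The list determines $E_W$, and by \eqref{eq:h} it can be described with $O(d^{h'}h\kappa b)<n$ bits. The possible events thus form a catalogue as in Lemma~\ref{lem:rare}. Using that lemma, the nodes choose functions $f_v$ for which no $E_W$ occurs.

\emph{The new boxes.} For each $h'$-walk $W$, greedily take a maximal family of pairwise disjoint kept pieces. It has fewer than $\kappa$ members. Let $U'_v$ consist of those $a$ for which the pair $(v,(a,f_v(a)))$ occurs in the family. Then $|U'_v|<\kappa$, and these sets form the new box on $W$.

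Let $(a_v)$ solve the new instance and put $y_v=(a_v,f_v(a_v))$. Consider the nodes at which $y$ matches a given inherited box of $W$. Fewer than $(1-\eta)\rho h'$ of them have $a_v\in U'_v$. At most $u-1<\eta\rho h'$ of them have $a_v\notin U'_v$, since $u$ such nodes would give a kept piece disjoint from the maximal family. The total is less than $\rho h'$.
\end{proof}

\begin{lemma}\label{lem:box}
There is a constant $C_0\ge1$ such that every $(h,\rho,b)$-instance can be solved in $O(h)$ rounds, provided that $h$ is a power of two, $0<\rho\le1$ and $C_0\lambda^2/\rho\le b\le\log n$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:half} $\log h\le\lambda$ times, with
\[
\eta=\frac1{2\lambda},\qquad
g=\Bigl\lceil\log(h\kappa)+\frac{4\lambda\log(2d)}{\rho}\Bigr\rceil=O(\lambda/\rho).
\]
The second parameter of the instance never drops below $(1-\lambda\eta)\rho=\rho/2$, so this $g$ is valid in every application. For a large enough $C_0$, the string length stays at least $b-\lambda g>\log\kappa$. In the final instance all walks are single nodes, and each node picks a string outside its own box. The applications take $O(h+h/2+h/4+\cdots)=O(h)$ rounds.
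\end{proof}

\subsection{The Table of Identifiers}\label{sec:table}

We now turn to Theorem~\ref{thm:rel}(i), with $C=64C_0$. Let $h$ be the power of two with $2k\le h<4k$. Let $s$ be the least integer with $\gamma^s>k$. Then
\[
\gamma^{s-1}\le k,\qquad s\le1+\frac{\log k}{\log\gamma}\le\lambda,\qquad 4ks\le\log n .
\]
For $1\le i\le s$ put
\[
b_i=\Bigl\lfloor\frac{\log n}{8s\gamma^i}\Bigr\rfloor,\qquad\rho_i=\frac{\gamma^{i-1}}h\le1 .
\]
The quantity inside the floor is at least $\log n/(8\lambda\gamma k)\ge C\lambda^2/8\ge1$, so rounding loses at most a factor of two. Therefore
\begin{equation}\label{eq:fat}
\rho_ib_i\ge\frac{\log n}{16s\gamma h}\ge\frac{\log n}{64\lambda\gamma k}\ge C_0\lambda^2 .
\end{equation}

Each identifier $v\in[n]$ owns a \emph{cell} $(v,y^1,\dots,y^s)$ for every choice of strings $y^i\in\{0,1\}^{b_i}$. A \emph{table} stores an element of $S$ in every cell. In stage $i$, node $v$ will choose its string $y^i_v$. The cells of $v$ that agree with the prefix $y^1_v,\dots,y^{i-1}_v$ are \emph{live} in stage $i$. As $\gamma\ge2$, their number is
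\begin{equation}\label{eq:live}
\ell_i=2^{b_i+\dots+b_s}\le n^{1/(4s\gamma^i)} .
\end{equation}

Fix $A\subseteq[n]$ with $1\le|A|\le k$. A \emph{pattern} on $A$ is a set of cells owned by distinct members of $A$. To define the \emph{risk} $\beta(P)$ of a pattern $P$, give each owner the value stored in its cell, and give the other members of $A$ independent uniform values from $S$. Then $\beta(P)$ is the probability that the $|A|$ values are distinct and form a member of $\B$. For $0\le i\le s$, call $P$ \emph{$i$-heavy} if
\[
|P|<\gamma^i\qquad\text{and}\qquad\beta(P)\ge n^{i/s-1}.
\]
The empty pattern has risk at most $n^{-2}$, so no pattern is $0$-heavy.

For $i\ge1$, an \emph{$i$-chain} on $A$ is a sequence $P_1,P_2,\dots$ of $i$-heavy patterns in which every overlap
\[
O_a=P_a\cap(P_1\cup\dots\cup P_{a-1})
\]
has fewer than $\gamma^{i-1}$ cells and is not $(i-1)$-heavy.

\begin{lemma}\label{lem:table}
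There is a table with pairwise distinct entries that has the following property. For every $1\le i\le s$, every $A\subseteq[n]$ with $1\le|A|\le k$, and every choice of the prefixes $y^1_v,\dots,y^{i-1}_v$ for $v\in A$, there is no $i$-chain on $A$ of length $\kappa$ that consists of live cells.
\end{lemma}
\begin{proof}
Fill the cells independently and uniformly from $S$. Fix $i$, $A$ and the prefixes. By \eqref{eq:live}, the number of patterns with fewer than $\gamma^i$ cells, all live, is at most
\[
2^k\ell_i^{\gamma^i}\le n^{1/(4s)}\cdot n^{1/(4s)}=n^{1/(2s)} .
\]

Fix a sequence $P_1,\dots,P_\kappa$ of such patterns in which every overlap has fewer than $\gamma^{i-1}$ cells. Reveal their entries one pattern at a time. The entries of $P_1\cup\dots\cup P_{a-1}$ determine $\beta(O_a)$, and they determine whether $P_1,\dots,P_{a-1}$ is an $i$-chain. The entries of $P_a\setminus O_a$ are still independent and uniform, so the conditional expectation of $\beta(P_a)$ is $\beta(O_a)$. If $O_a$ is not $(i-1)$-heavy, then $\beta(O_a)<n^{(i-1)/s-1}$. By Markov's inequality, $P_a$ is then $i$-heavy with conditional probability at most $n^{-1/s}$.

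The fixed sequence is thus an $i$-chain with probability at most $n^{-\kappa/s}$. Summing over sequences, a live $i$-chain of length $\kappa$ exists with probability at most $n^{-\kappa/(2s)}\le2^{-\kappa}$.

There are at most $sn^k\ell_1^k\le n^{2k+1}$ choices of $i$, $A$ and the prefixes, and $n^{2k+1}2^{-\kappa}<1/4$. There are at most $n^2$ cells, so two entries coincide with probability at most $n^4/|S|<1/4$. A table with both properties therefore exists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rel}(i)}\label{sec:stages}

Fix a table as in Lemma~\ref{lem:table}; it does not depend on $G$. We maintain the following invariant, which holds for $i=0$.
\begin{quote}
\emph{Stage invariant:} After stage $i$, no connected set $A$ with $|A|\le k$ has an $i$-heavy pattern all of whose cells agree with the chosen strings $y^1,\dots,y^i$.
\end{quote}

In stage $i$, the nodes first learn the prefixes chosen within distance $h$. For each connected set $A$ with $|A|\le k$, its nodes then build a set $K_A$ of cells, initially empty. While some $i$-heavy pattern on $A$ consists of live cells and has fewer than $\gamma^{i-1}$ cells in $K_A$, they add the first such pattern to $K_A$.

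By the invariant for stage $i-1$, no overlap in this process is $(i-1)$-heavy. The added patterns therefore form an $i$-chain, and the process stops after fewer than $\kappa$ steps. At that point:
\begin{itemize}[noitemsep]
\item each node owns fewer than $\kappa$ cells of $K_A$;
\item each $i$-heavy pattern of live cells on $A$ has at least $\gamma^{i-1}$ cells in $K_A$.
\end{itemize}

Now define an $(h,\rho_i,b_i)$-instance. If the node set $A$ of an $h$-walk has at most $k$ nodes, let $U_v$ consist of the $i$-th strings of the cells of $K_A$ owned by $v$. For all other walks, let every $U_v$ be empty. By \eqref{eq:fat} and Lemma~\ref{lem:box}, the nodes find a solution $y^i$ in $O(k)$ rounds.

Suppose that some $i$-heavy pattern on a connected set $A$ with $|A|\le k$ agrees with $y^1,\dots,y^i$. At least $\gamma^{i-1}=\rho_ih$ of its cells lie in $K_A$. So $y^i$ matches the box of an $h$-walk with node set $A$ at $\rho_ih$ or more nodes, a contradiction. This proves the invariant for stage $i$.

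After stage $s$ each node $v$ has selected one cell, and we let $x(v)$ be its entry. The entries are distinct, so $x$ is injective. If $x(A)\in\B$ for a connected set $A$, the selected cells of $A$ form a pattern with risk $1$ and at most $k<\gamma^s$ cells. This pattern is $s$-heavy, contrary to the invariant. Hence $x$ avoids $\B$. The total number of rounds is $O(sk)=O(k+k\log k/\log\gamma)$. \qed

\subsection{Proof of Theorem~\ref{thm:rel}(ii)}\label{sec:nd}

We use the following result of Ghaffari and Grunau \cite[Theorem 1.1]{GG}. In $\log^2n\cdot\lambda^{O(1)}$ deterministic rounds, the nodes of any graph can be coloured with $O(\log n)$ colours so that each connected component of each colour class, called a \emph{cluster}, has diameter $O(\log n)$.

Give each identifier a row of $n^5$ independent uniform entries from $S$. For $A\subseteq[n]$ with $1\le|A|\le k$, let $q_A$ be the fraction of vectors in $[n^5]^A$ whose entries are distinct and form a member of $\B$. Its expectation is at most $n^{-2}$. It depends on at most $kn^5$ entries, and changing one of them changes it by at most $n^{-5}$. The bounded differences inequality \cite{McD} gives
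\[
\Pr[q_A>2n^{-2}]\le e^{-2n/k}.
\]
There are at most $n^k$ sets $A$, and two entries coincide with probability at most $n^{12}/|S|=1/n$. So we can fix rows with distinct entries such that $q_A\le2n^{-2}$ for all $A$.

By \eqref{eq:h}, $G$ has at most $nd^{2k}\le n^{3/2}$ connected sets of size at most $k$. If each node picked a uniform entry of its row, the expected number of these sets that receive a member of $\B$ would be less than $1$.

We fix the choices by conditional expectations, as in \cite{GHK}. Compute clusters in the graph that joins nodes at distance at most $k$ in $G$. A connected set of size at most $k$ is a clique in this graph, so it meets at most one cluster of each colour. Process the colours in turn. In $O(k\log n)$ rounds, each cluster of the current colour learns the sets that meet it and the choices already made in them. It then fixes its own choices without increasing the conditional expectation summed over these sets. The overall expectation stays below $1$, so in the end no connected set receives a member of $\B$. The total time is $k\log^2n\cdot\lambda^{O(1)}$. \qed

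\section{Centralised Local Model and Locally Checkable Problems}\label{sec:lcl}

\lclthm*

We use the speed-up theorem of Chang, Kopelowitz and Pettie \cite{CKP}: on graphs of bounded degree, an LCL that has a deterministic $o(\log n)$-round algorithm, with identifiers of $O(\log n)$ bits, also has a deterministic $O(\log^*n)$-round algorithm.

\begin{proof}
Let $r$ be the radius of the LCL and $t$ the probe complexity. Repeat the setup of Section~\ref{sec:sim} with $N=n^{16}$, $\tau=t(N)$ and the larger value
\[
k=(\Delta+1)^r(1+\Delta\tau)=o(\log n/\lambda^3).
\]
Inequality \eqref{eq:shapes} still holds.

A seed determines decision trees, and together with $S$ it determines the leaky sets. Call a set $Z$ with $1\le|Z|\le k$ \emph{faulty} if these trees output an infeasible labelling on some input supported on $Z$. A fixed $Z$ is faulty with probability at most $M/N$ over the seed.

Choose the seed and $S$ independently. Sum over $j\le k$ the fraction of $j$-subsets of $S$ that are leaky or faulty. By Lemma~\ref{lem:S} and \eqref{eq:shapes}, the sum has expectation at most $n^{-2}/2+kM/N\le n^{-2}$. Fix a seed and a set $S$ for which the leaky and faulty subsets together form a sparse family $\B$.

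Compute a labelling $x$ that avoids $\B$ by Theorem~\ref{thm:rel}(i), and run the simulation of Section~\ref{sec:run}. This takes $O(k\log k)=o(\log n)$ rounds.

To check the constraint at a node $v$, let $A$ be the union of the sets $Q_u$ over all $u$ within distance $r$ of $v$. This set is connected, contains the radius-$r$ ball of $v$, and has at most $k$ nodes. By Lemma~\ref{lem:correct}, the nodes of the ball produce the outputs that the trees give on $G[A]^x$. As $x(A)$ is not faulty, the trees' output on $G[A]^x$ is feasible. The ball of $v$ is the same in $G[A]$ and in $G$, so the constraint at $v$ holds.

Replacing $n$ by $n^a$ keeps the running time $o(\log n)$, so polynomially large identifiers are covered. The speed-up theorem completes the proof.
\end{proof}

\section{A Problem for Which Remote Probes Help}\label{sec:lb}

\lbthm*

The problem asks the nodes to name themselves and to answer look-up requests that are written into the shape of the graph. The nodes may choose how large the names are, but large names oblige them to look far.

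\subsection{The Problem}

For $m\ge2$ and a permutation $\pi$ of $[m]$, the \emph{gadget} $F_\pi$ consists of a path $u_0u_1\dots u_{2m}$ and further nodes $w_1,\dots,w_m$, where $w_i$ is adjacent to $u_i$ and $u_{m+\pi(i)}$. It has $3m+1$ nodes. We call $u_0$ its \emph{root} and $u_{2m}$ its \emph{exit}.

A node $v$ of a graph $G$ \emph{spells} $\pi$ if $G$ contains a copy of $F_\pi$ with root $v$ in which, counting degrees in $G$, the root has degree $1$, each $w_i$ has degree $2$, and $u_1,\dots,u_{2m}$ have degree $3$. The copy is then attached to the rest of $G$ by one edge at its exit.

For $1\le i<2m$, the node $u_{i+1}$ is the only neighbour of $u_i$, other than $u_{i-1}$, that has degree $3$. So the copy can be traced from $v$. In particular $v$ spells at most one permutation of $[m]$, and $O(m)$ probes either find it or show that there is none. Number the permutations of $[m]$ from $1$ to $m!$. Let $\code_m(v)$ be the number of the permutation spelled by $v$, or $0$ if there is none.

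\begin{definition}[Look-up]
Each node $v$ outputs four integers $m_v$, $\name(v)$, $\near(v)$ and $\reply(v)$. The output is feasible if the following conditions hold in each connected component.
\begin{enumerate}[label=(L\arabic*),noitemsep]
\item All nodes have the same \emph{scale} $m_v=m\ge2$, and $1\le\name(v)<m!$ for every $v$.
\item $\near(v)=1$ if a node of degree $3$ lies within distance $m$ of $v$, and $\near(v)=0$ otherwise.
\item If $\code_m(v)=\name(w)$ for nodes $v,w$ of the component, then $\reply(v)=\code_m(w)$.
\end{enumerate}
\end{definition}

These conditions concern one component at a time and do not mention identifiers. Hence the problem is \nice.

\subsection{Proof of Theorem~\ref{thm:lb}}

\paragraph{Upper bound.}
Every tree uses the least $m$ with $m!>n$, so $m=O(\log n/\log\log n)$. The tree of $v$ outputs its identifier as $\name(v)$. It finds $\near(v)$ by a breadth-first search to depth $m$ that stops at the first node of degree $3$; this takes $O(m)$ probes. It then computes $a=\code_m(v)$. If $a\in[n]$, it probes node $a$, computes $\code_m(a)$ and outputs this as the reply. Otherwise it replies $0$. All three conditions hold, and the tree makes $O(m)$ probes.

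\paragraph{Lower bound.}
Suppose that a deterministic algorithm solves the problem on $n$-node networks in $T$ rounds, where $n\ge8T+13$. Run it on the path $z_0z_1\dots z_{n-1}$ in which $z_i$ has identifier $i+1$. Let $m$ be the scale output by $z_0$. By (L2), $\near(z_0)=0$.

Consider any $n$-node network that begins with the same path $z_0\dots z_{T+1}$ and first branches at $z_{T+2}$. Node $z_0$ cannot distinguish it from the path, so it gives the same output. Then (L2) implies $m\le T+1$, and (L1) forces all nodes of such a network to use the scale $m$.

For $a,b\in[m!]$ we build such a network $G(a,b)$. Take the path $z_0\dots z_{T+2}$, gadget number $a$ with root $v$, and gadget number $b$ with root $w$. These have at most $(T+3)+2(3m+1)\le7T+11$ nodes. Join the exit of the second gadget to $z_{T+2}$ by an edge. Join the exit of the first gadget to $z_{T+2}$ by a path through all remaining nodes, of which there are at least $T+2$. Assign the identifiers by position, independently of $a$ and $b$.

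The gadgets are at distance more than $T+1$ from each other. So the output of $v$ depends only on $a$, and the output of $w$ depends only on $b$. There are $m!$ values of $b$ and only $m!-1$ names. Hence there are $b\ne b'$ for which $w$ chooses the same name; call this name $a$.

In both $G(a,b)$ and $G(a,b')$ we have $\code_m(v)=a=\name(w)$. By (L3), node $v$ must reply $b$ in the first network and $b'$ in the second. But its output is the same in both. This contradiction shows that $T>(n-13)/8$. \qed

\begin{remark}\label{rem:tight}
A simpler problem shows that Theorem~\ref{thm:main}(a) is tight. Fix $0<\alpha<1$. Keep the common scale and condition (L2), drop the replies, and require the names in each component to be distinct positive integers not exceeding $2^{m^{1/\alpha}}$. This problem is \nice. Decision trees solve it with $O(\log^\alpha n)$ probes by taking $m=\lceil\log^\alpha n\rceil$ and using identifiers as names. On the $n$-node path, distinct names force $m\ge\log^\alpha n$. For a $T$-round algorithm with $n\ge8T+13$, the argument above gives $m\le T+1$. So $\Omega(\log^\alpha n)$ rounds are necessary.
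\end{remark}

\end{document}
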